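\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{MTH}{Main Theorem}
\newtheorem*{Com}{Complement}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\eps}{\varepsilon}
\newcommand{\catqot}{/\hskip-3pt/}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\LL}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\NN}{\mathscr N}
\newcommand{\OO}{\mathscr O}
\newcommand{\V}{\mathscr V}
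\newcommand{\W}{\mathscr W}
\newcommand{\lra}{\longrightarrow}

\title[The Mumford--Thaddeus principle on one Quot scheme]
{Walls for Gieseker semistability and the Mumford--Thaddeus principle:\\
a short proof on one Quot scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective manifold. A theorem of Schmitt says that a
segment of polarizations on $X$ meets only finitely many walls for Gieseker
semistability, and that the moduli spaces on the two sides of a rational wall
are linked by $\C^*$-flips. We give a short proof which quotes only textbook
results about a fixed polarization. The walls come from one linear estimate for
first Chern classes. The flips come from one Quot scheme, whose linearization
is twisted by a character. The wall need not be rational.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n\ge2$ (on a
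curve, the polarization plays no role), and put
$N^1_\R(X):=\Num(X)\otimes\R$. The \emph{Hilbert form} of a coherent sheaf $\F$
is the polynomial function
$$
p_\F(D):=\int_X\ch(\F)\,e^D\td(X),\qquad D\in N^1_\R(X),
$$
so that $p_\F(D)=\chi(\F(D))$ for a divisor $D$. We fix the Hilbert form $p$ of
a sheaf of rank $r>0$. A \emph{sheaf of type $p$} is a torsion free coherent
sheaf $\E$ with $p_\E=p$. The numerical class $c_1$ of $c_1(\E)$ and the numbers
$\ch_2(\E).D^{n-2}$ depend only on $p$. For a real ample class $H$, such a sheaf
is \emph{(Gieseker) $H$-(semi)stable} if all subsheaves $0\ne\F\subsetneq\E$
satisfy
$$
\delta_\F(kH)\ (\le)\ 0\quad\text{for }k\gg0,\qquad\text{where}\quad
\delta_\F:=p_\F-\frac{\rk\F}{r}\,p.
$$
As usual, a bracketed inequality is strict for stability and weak for
semistability, and it suffices to test saturated subsheaves. If $H$ is
rational, $\M_H$ denotes the projective moduli scheme of $H$-semistable sheaves
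of type $p$. We shall prove the following

\begin{MTH}
Let $H_0$ and $H_1$ be rational ample classes and $\Delta\subset N^1_\R(X)$ the
segment joining them. There is a finite set $w\subset\Delta$ with the following
properties.

{\rm i)} All classes in one connected component of $\Delta\setminus w$ define
the same stable and the same semistable sheaves of type $p$.

{\rm ii)} For any two rational classes $A_0,A_1\in\Delta\setminus w$, there are
a projective scheme $\mathfrak X$ with a $\C^*$-action, an ample line bundle
$\mathfrak L$ on $\mathfrak X$, and linearizations $\sigma_0,\sigma_1$ of the
action in $\mathfrak L$ such that
$$
\mathfrak X\catqot_{\sigma_0}\C^*\cong\M_{A_0},\qquad
\mathfrak X\catqot_{\sigma_1}\C^*\cong\M_{A_1}.
$$
Hence $\M_{A_0}$ and $\M_{A_1}$ are linked by a finite sequence of
$\C^*$-flips. These flips do not change the open subscheme of sheaves which are
stable for both $A_0$ and $A_1$.
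\end{MTH}

This contains the main theorem of Schmitt \cite{Sch}, in which $A_0$ and $A_1$
are separated by one rational wall and $\mathfrak X$ is quasi-projective.
Extending work on surfaces (\cite{EG}, \cite{MW}), he converts the change of
polarization into a change of twist at the wall, and then builds a master space
for the moduli spaces of parabolic sheaves.

The closest later work is that of Greb, Ross, and Toma (\cite{GRT1},
\cite{GRT2}, \cite{GRT3}). The removal of the rationality assumption is due to
them: in \cite{GRT3}, any two Gieseker moduli spaces are related by variation
of GIT, even for pure sheaves on projective schemes. Their proof develops a new
notion, multi-Gieseker stability, embeds sheaves into representations of a
quiver as in \cite{ACK}, and compares the stability conditions on the two
sides. The boundedness behind Part i) is obtained in \cite{Sch}, \cite{GT}, and
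\cite{GRT1} by following a sheaf along a path of stability conditions and
analysing the walls it meets; see \cite{PRT} for a recent generalization.

Our proof has two steps. First, one inequality (Lemma~\ref{est}) bounds both the
semistable sheaves and their relevant subsheaves for all polarizations near a
rational one. No sheaf has to be followed to a wall. Second, we use Simpson's
construction \cite{Si} for quotients of
$V_0\otimes\OO_X(-D_0)\oplus V_1\otimes\OO_X(-D_1)$, where $D_i$ is a large
multiple of $A_i$, and let $\C^*$ rescale $V_1$. The idea of weighing the
sections of two twists against each other is taken from \cite{GRT1}. The
simplification is that no theory of mixed stability is needed. If one of the two
weights is small, rounding reduces the Hilbert--Mumford inequalities to
Le~Potier's criterion for a single polarization (Lemma~\ref{crucial}). Twisted
sheaves, parabolic sheaves, and quivers do not appear.

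The Main Theorem is proved in Sections~1 and~2. Section~3, which is not needed
for it, adds the following information.

\begin{Com}
If $A_0$ and $A_1$ are sufficiently close, the construction can be made so that
all quotients in the sequence of flips are moduli spaces of sheaves of type $p$.
\end{Com}

Closeness can always be arranged when a single wall is crossed. Flips through
moduli spaces of sheaves were found in \cite{MW} for surfaces and in \cite{GRT2}
for certain walls on threefolds. Our intermediate stability conditions depend on
auxiliary integers, and we do not claim that they are of the kind studied there.

\section{Preparations}

\subsection{Results for a fixed polarization}\label{facts}

Besides Harder--Narasimhan filtrations, Quot schemes, and basic geometric
invariant theory \cite{MFK}, we use the five facts below. Here $A$ is a rational
ample class, and slopes $\mu_A(\F)=c_1(\F).A^{n-1}/\rk\F$ are taken with respect
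to it.

\begin{itemize}
\item[(H)] \emph{Hodge index theorem} (\cite{GH}, p.~123). If $H$ is a real ample
class and $0\ne x\in N^1_\R(X)$ satisfies $x.H^{n-1}=0$, then $x^2.H^{n-2}<0$.

\item[(B)] \emph{Bogomolov's inequality} (\cite{HL}, Thm.~7.3.1). A slope
semistable torsion free sheaf $\G$ satisfies
$2\ch_2(\G).A^{n-2}\le c_1(\G)^2.A^{n-2}/\rk\G$.

\item[(M)] \emph{Maruyama's theorem} (\cite{HL}, Thm.~3.3.7). The sheaves of type
$p$ whose maximal slope is at most a given constant form a bounded family.

\item[(G)] \emph{Grothendieck's lemma} (\cite{HL}, Lem.~1.7.9). Given a bounded
family of torsion free sheaves, their saturated subsheaves of slope at least a
given constant form a bounded family. In particular, they have only finitely
many Hilbert forms.

\item[(LP)] \emph{Le Potier's criterion} (\cite{HL}, Thm.~4.4.1). Let $B$ be a
very ample divisor. For $m\gg0$, the following holds for all sheaves $\E$ of
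type $p$.

a) If $h^0(\G(mB))\ge p(mB)\rk\G/r$ for all quotients $\G$ of $\E$, then $\E$ is
$B$-semistable.

b) If $\E$ is $B$-semistable and $\F\subset\E$ has $0<\rk\F<r$, then
$h^0(\F(mB))\le p(mB)\rk\F/r$. Equality implies $\delta_\F(kB)=0$ for all $k$.
\end{itemize}

\subsection{A linear estimate}

Fix a norm on $N^1_\R(X)$. For a coherent sheaf $\F$ and $H\in\Delta$, put
$$
\xi(\F):=c_1(\F)-\frac{\rk\F}{r}\,c_1,\qquad d_H(\F):=\xi(\F).H^{n-1}.
$$
Both are additive in exact sequences and vanish on sheaves of type $p$, and
\begin{equation}\label{lead}
\delta_\F(kH)=d_H(\F)\,\frac{k^{n-1}}{(n-1)!}+\text{terms of lower degree in }k.
\end{equation}
For $A\in\Delta$ rational and $\E$ of type $p$, let $M_A(\E)\ge0$ be the maximum
of $d_A(\F)$ over all subsheaves $\F\subset\E$. It is attained at a saturated
subsheaf.

\begin{Lem}\label{est}
There is a constant $C>0$ such that, for all rational $A\in\Delta$, all sheaves
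$\E$ of type $p$, and all saturated $\F\subset\E$,
$$
\|\xi(\F)\|\ \le\ C\bigl(1+M_A(\E)+|d_A(\F)|\bigr).
$$
\end{Lem}

\begin{proof}
Let $\G_1,\dots,\G_s$, $s\le r$, be the Harder--Narasimhan factors of $\F$ and
of $\E/\F$ for the slope $\mu_A$. Write $r_j:=\rk\G_j$, $\xi_j:=\xi(\G_j)$, and
$d_j:=d_A(\G_j)$, so that $\sum\xi_j=0$. In each of the two filtrations, the
factors with $d_j>0$ come first. Thus the positive $d_j$ add up to at most
$M_A(\E)$ for $\F$, and to at most $M_A(\E)-d_A(\F)$ for $\E/\F$. As
$\sum d_j=0$, we get
$$
\sum|d_j|\ \le\ 4M_A(\E)+2|d_A(\F)|.
$$
We have $\sum c_1(\G_j)^2/r_j=c_1^2/r+\sum\xi_j^2/r_j$. So the sum of the
inequalities (B) for the $\G_j$ reads
$$
-\sum\xi_j^2.A^{n-2}/r_j\ \le\ b(A):=\bigl(c_1^2/r-2\ch_2(\E)\bigr).A^{n-2}.
$$
Consider the quadratic forms $Q_H(x):=2(x.H^{n-1})^2/H^n-x^2.H^{n-2}$. The last
two inequalities give
$$
\sum Q_A(\xi_j)/r_j\ \le\ b(A)+\frac{2}{A^n}\bigl(4M_A(\E)+2|d_A(\F)|\bigr)^2.
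$$
If $x=aH+y$ with $y.H^{n-1}=0$, then $Q_H(x)=a^2H^n-y^2.H^{n-2}$, so $Q_H$ is
positive definite by (H). Since $\Delta$ is compact, $Q_H(x)\ge\gamma\|x\|^2$
with one $\gamma>0$ for all $H\in\Delta$, and $b(A)$ and $1/A^n$ are bounded in
terms of $p$ and $\Delta$. This gives a bound of the required form for each
$\|\xi_j\|$, and $\xi(\F)$ is a sum of at most $r$ of the $\xi_j$.
\end{proof}

\begin{Rem}
It is classical to combine (B) and (H) in order to locate walls (\cite{HL},
Sect.~4.C), and to sum (B) over a Harder--Narasimhan filtration (see, e.g.,
\cite{La}, Thm.~5.1). The use we now make of the linearity of the bound is
modelled on the support property of \cite{KS}.
\end{Rem}

\subsection{The walls}

\begin{Prop}\label{walls}
There is a finite set $w\subset\Delta$ such that the following holds for every
$H\in\Delta\setminus w$ and every sheaf $\E$ of type $p$.

{\rm i)} If $\E$ is $H$-(semi)stable, then it is $H'$-(semi)stable for all $H'$
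in the same component of $\Delta\setminus w$.

{\rm ii)} If $\E$ is $H$-semistable and $\F\subset\E$ is saturated with
$\delta_\F(kH)=0$ for all $k$, then $\delta_\F(kH')=0$ for all $k$ and all
$H'\in\Delta$.
\end{Prop}

\begin{proof}
Cover $\Delta$ by finitely many relatively open intervals $I$, each containing a
rational class $A$ such that $|x.(H^{n-1}-A^{n-1})|\le\|x\|/(4C)$ for all
$H\in I$ and all $x$. By Lemma~\ref{est},
\begin{equation}\label{close}
|d_H(\F)-d_A(\F)|\ \le\ \tfrac14\bigl(1+M_A(\E)+|d_A(\F)|\bigr)
\end{equation}
for $H\in I$, $\E$ of type $p$, and $\F\subset\E$ saturated.

Call $\F\subset\E$ \emph{relevant} for $I$ if $\E$ is $H$-semistable for some
$H\in I$, and $\F$ is saturated with $d_{H'}(\F)\ge0$ for some $H'\in I$. Take
such a pair. First apply \eqref{close} to $H$ and a saturated subsheaf at which
$M:=M_A(\E)$ is attained. This subsheaf has $d_H\le0$, so $M\le(1+2M)/4$, that
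is, $M\le1/2$. Next apply \eqref{close} to $H'$ and $\F$. If $d_A(\F)<0$, we
find $|d_A(\F)|\le(3/2+|d_A(\F)|)/4$. So $d_A(\F)\ge-1/2$ in any case. By (M)
and (G), only finitely many functions $\delta_\F$ come from relevant pairs.

For each of these functions, the coefficients of $k\mapsto\delta_\F(kH)$ are
polynomial functions of $H\in\Delta$. Discard those which vanish identically,
and let $w$ be the set of all zeros in $\Delta$ of the others, for all the
intervals $I$.

In ii), the pair $\F\subset\E$ is relevant. The coefficients vanish at
$H\notin w$, hence on all of $\Delta$. In i), connectedness allows us to assume
that $H$ and $H'$ lie in the same interval $I$. Let $0\ne\F\subsetneq\E$ be
saturated. If $d_{H'}(\F)<0$, then $\delta_\F(kH')<0$ for $k\gg0$ by
\eqref{lead}. Otherwise the pair is relevant, so corresponding coefficients of
$\delta_\F(kH)$ and $\delta_\F(kH')$ have the same sign or are both zero. Hence
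$\delta_\F(kH')\ (\le)\ 0$ for $k\gg0$.
\end{proof}

\section{Passing through a wall}

\subsection{One Quot scheme for two polarizations}\label{quot}

Let $A_0,A_1\in\Delta\setminus w$ be rational. For $i=0,1$, choose a very ample
divisor $B_i$ whose class is a multiple of $A_i$, and put $D_i:=mB_i$ and
$N_i:=p(D_i)$. Call a sheaf $\F$ \emph{good} if $\F(D_0)$ and $\F(D_1)$ are
globally generated and have no higher cohomology. Using (M), we fix $m$ so large
that $N_0,N_1>0$, that (LP) holds for $B_0$ and $B_1$, and that every sheaf of
type $p$ which is $A_0$- or $A_1$-semistable is good. Set
$$
V_i:=\C^{N_i},\qquad V:=V_0\oplus V_1,\qquad
\V:=V_0\otimes\OO_X(-D_0)\ \oplus\ V_1\otimes\OO_X(-D_1).
$$

Let $\mathfrak Q$ be the projective Quot scheme of quotients $q\colon\V\to\E$
with $p_\E=p$. The group $\GL(V_0)\times\GL(V_1)$ acts on it through its quotient
$G$ by the scalars of $V$. Let $R\subset\mathfrak Q$ be the open subscheme where
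$\E$ is torsion free and good and both maps $V_i\to H^0(\E(D_i))$ are bijective.
Let $R_i\subset R$ be the open subscheme where $\E$ is $A_i$-semistable. Finally,
let $Z$ be the scheme theoretic closure of $R$ in $\mathfrak Q$. It is a
projective $G$-scheme containing $R$ as an open subscheme.

The following lemma controls the boundary of $Z$. It is a variant of \cite{HL},
Prop.~4.4.2, and the construction goes back to Langton \cite{Lt}.

\begin{Lem}\label{limit}
For every point $q\colon\V\to\E$ of $Z$, there are a sheaf $\E'$ of type $p$ and
a homomorphism $\varphi\colon\E\to\E'$ which is generically an isomorphism.
\end{Lem}

\begin{proof}
Since $q$ lies in the closure of $R$, the sheaf $\E$ is the special fibre of a
flat family $\mathfrak E$ over a discrete valuation ring with torsion free
generic fibre. Let $u$ be a uniformizer. The sheaf $\mathfrak E$ is torsion free,
so $\mathfrak E\subset\mathfrak E^{\vee\vee}$, with equality at the generic point
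of the special fibre. Let $\mathfrak E'/\mathfrak E$ be the $u$-power torsion of
$\mathfrak E^{\vee\vee}/\mathfrak E$. Then $\mathfrak E'$ is flat and has the same
generic fibre as $\mathfrak E$. So its special fibre $\E'$ has Hilbert form $p$,
and the natural map $\E\to\E'$ is generically an isomorphism. Locally,
$\mathfrak E^{\vee\vee}$ is the kernel of a map $\OO^a\to\OO^b$. Therefore
$\OO^a/\mathfrak E'$ has no $u$-torsion, and $\E'$ embeds locally into $\OO_X^a$.
Thus $\E'$ is torsion free.
\end{proof}

\subsection{A semistability criterion}

By a \emph{subspace} $W\subset V$ we always mean $W=W_0\oplus W_1$ with
$W_i\subset V_i$. It defines a subsheaf $\W\subset\V$ and, for each point $q$, a
subsheaf $\F_W:=q(\W)\subset\E$. Put
$$
N:=\max\{N_0,N_1\},\qquad\eps:=\frac1{3rN},\qquad\eta:=\frac{\eps}{N}.
$$
The pairs $(q,W)$ are parametrized by a scheme of finite type, so the sheaves
$\F_W$ and the kernels of $\W\to\F_W$ form bounded families. We can therefore fix
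$l$ so large that, with $\nu:=p(lB_0)$, the following holds.
\begin{itemize}
\item The maps $H^0(\V(lB_0))\to H^0(\E(lB_0))$ define Grothendieck's embedding of
$\mathfrak Q$ into the Grassmannian of $\nu$-dimensional quotients.
\item The image of $H^0(\W(lB_0))$ in $H^0(\E(lB_0))$ always has dimension
$p_{\F_W}(lB_0)$.
\item The number $\rho(W):=p_{\F_W}(lB_0)/\nu$ always satisfies
$|\rho(W)-\rk\F_W/r|<\eta$.
\end{itemize}

Let $\LL$ be the ample line bundle on $Z$ with fibres $\det H^0(\E(lB_0))$. It
carries a natural linearization of $\GL(V_0)\times\GL(V_1)$, in which scalars have
weight $\nu$. As in King's work \cite{K}, we twist by characters. For rational
$t\in[0,1]$, the scalars act trivially on
$$
\LL_t:=\LL\otimes(\det V_0)^{-(1-t)\nu/N_0}\otimes(\det V_1)^{-t\nu/N_1}.
$$
So $\LL_t$ is a fractional $G$-linearization, i.e., a linearization in some power
of $\LL$. We speak of \emph{$t$-(semi)stable} points, and write $Z^{ss}_t$ for the
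semistable locus.

\begin{Lem}\label{HM}
A point $q\in Z$ is $t$-(semi)stable if and only if all subspaces
$0\ne W\subsetneq V$ satisfy
$$
\theta_t(W):=\rho(W)-(1-t)\frac{\dim W_0}{N_0}-t\,\frac{\dim W_1}{N_1}\ \ (\ge)\ \ 0.
$$
\end{Lem}

\begin{proof}
Lift a one parameter subgroup $\lambda$ of $G$ to $\GL(V_0)\times\GL(V_1)$, and let
$V^{\ge k}\subset V$ be the sum of the weight spaces of weight at least $k$. These
subspaces induce a filtration of $H^0(\E(lB_0))$ whose terms have dimension
$\nu\rho(V^{\ge k})$. In the Grassmannian, $\lim_{z\to0}\lambda(z)q$ is the
associated graded quotient. Since $\theta_t(0)=\theta_t(V)=0$, the weight of
$\lambda$ on the fibre of $\LL_t$ at this limit is
$$
\nu\sum_k k\bigl(\theta_t(V^{\ge k})-\theta_t(V^{\ge k+1})\bigr)
\ =\ \nu\sum_k\theta_t(V^{\ge k}).
$$
By the Hilbert--Mumford criterion, $q$ is $t$-(semi)stable if and only if this is
$(\ge)\ 0$ for all non-trivial $\lambda$. The lemma follows, because every
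$0\ne W\subsetneq V$ is the only non-trivial term of some such filtration.
\end{proof}

\subsection{The crucial lemma}

We compare $\theta_t(W)$ with the two numbers
$$
e_i(W):=\frac{\rk\F_W}{r}-\frac{\dim W_i}{N_i}\ \in\ \frac1{rN_i}\,\Z,\qquad i=0,1,
$$
each of which involves only one polarization. By the choice of $l$,
\begin{equation}\label{approx}
\bigl|\theta_t(W)-(1-t)e_0(W)-t\,e_1(W)\bigr|<\eta.
\end{equation}
Since $|e_0(W)-e_1(W)|\le1$, this gives
$|\theta_\eps(W)-e_0(W)|<\eta+\eps<1/(rN_0)$. Consequently,
\begin{equation}\label{round}
\text{if $e_0(W)\ne0$, then $\theta_\eps(W)$ is non-zero and has the sign of $e_0(W)$.}
\end{equation}

For each $q\in Z$, fix $\varphi\colon\E\to\E'$ as in Lemma~\ref{limit}. For a
quotient $\G$ of $\E'$, let $W(\G)\subset V$ be the sum of the kernels of the two
maps $V_i\to H^0(\G(D_i))$. The sheaf $\F_{W(\G)}$ maps to zero in $\G$, so its
rank is at most $r-\rk\G$. Hence
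\begin{equation}\label{ker}
e_i\bigl(W(\G)\bigr)\ \le\ \frac{h^0(\G(D_i))}{N_i}-\frac{\rk\G}{r},\qquad i=0,1.
\end{equation}

\begin{Lem}\label{good}
If $t\in[\eps,1-\eps]$, $q\in Z^{ss}_t$, and $\E'$ is good, then $\varphi$ is an
isomorphism and $q\in R$.
\end{Lem}

\begin{proof}
Let $W:=W(\E')$. Then $\rk\F_W=0$, so $\rho(W)<\eta$. If $W$ were non-zero, we
would have $\theta_t(W)<\eta-\eps/N=0$. So the maps $V_i\to H^0(\E'(D_i))$ are
injective. As $\E'$ is good, they are bijective and $\varphi\circ q$ is
surjective. Thus $\varphi$ is a surjection between sheaves with the same Hilbert
form, hence an isomorphism.
\end{proof}

\begin{Lem}\label{crucial}
We have $Z^{ss}_\eps=R_0$ and $Z^{ss}_{1-\eps}=R_1$. A point of $R_0$ whose sheaf is
$A_0$-stable is $\eps$-stable, and likewise for $R_1$, $A_1$, and $1-\eps$.
\end{Lem}

\begin{proof}
Let $q\in Z^{ss}_\eps$. By \eqref{round}, $e_0(W)\ge0$ for all $W$. By \eqref{ker}
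and (LP)\,a), the sheaf $\E'$ is $A_0$-semistable, hence good. Lemma~\ref{good}
gives $q\in R_0$.

Conversely, let $q\in R_0$ and $0\ne W\subsetneq V$, and put $\F:=\F_W$. Then
$W_i\subset H^0(\F(D_i))$ for $i=0,1$; in particular, $\rk\F>0$. We have
$e_0(W)\ge0$: this is clear for $\rk\F=r$, and follows from (LP)\,b) otherwise. If
$e_0(W)>0$, then $\theta_\eps(W)>0$ by \eqref{round}. So assume $e_0(W)=0$.

If $\rk\F=r$, then $W_0=V_0$, so $\F=\E$ and $\rho(W)=1$. As $W_1\neq V_1$, we get
$\theta_\eps(W)>0$.

If $\rk\F<r$, then (LP)\,b) shows that $\F$ and $\E$ have the same reduced Hilbert
polynomial for $A_0$. This cannot happen when $\E$ is stable. In general, it
implies that $\F$ is saturated and that $\F\oplus\E/\F$ is an $A_0$-semistable
sheaf of type $p$. So $\F$ is good. Since $A_0\notin w$,
Proposition~\ref{walls}\,ii) says that $\delta_\F$ vanishes at $lB_0$, $D_0$, and
$D_1$. Therefore
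$$
\rho(W)=\frac{\rk\F}{r}\qquad\text{and}\qquad
\frac{\dim W_i}{N_i}\le\frac{p_\F(D_i)}{p(D_i)}=\frac{\rk\F}{r},\quad i=0,1,
$$
whence $\theta_\eps(W)\ge0$. By Lemma~\ref{HM}, this proves the assertions for
$\eps$. The same argument, with $e_1$ and $A_1$ in place of $e_0$ and $A_0$,
proves those for $1-\eps$.
\end{proof}

\subsection{The proof of the Main Theorem}\label{proof}

Part i) is Proposition~\ref{walls}\,i). For Part ii), consider the projective
schemes $\NN_t:=Z\catqot_{\LL_t}G$.

A morphism $T\to R_i$ is the same as a flat family $\mathfrak E$ of
$A_i$-semistable sheaves of type $p$ over $T$, together with isomorphisms
$V_j\otimes\OO_T\cong\pi_{T*}\mathfrak E(D_j)$ for $j=0,1$. Since semistable sheaves
are good, such isomorphisms exist locally on $T$ for every family, and they are
unique up to $\GL(V_0)\times\GL(V_1)$. So invariant morphisms from $R_i$ to a
scheme are the same as natural transformations from the moduli functor to that
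scheme. In other words, $\M_{A_i}$ is the categorical quotient of $R_i$ by $G$. By
Lemma~\ref{crucial},
$$
\NN_\eps\cong\M_{A_0},\qquad\NN_{1-\eps}\cong\M_{A_1}.
$$

Now put $S:=\SL(V_0)\times\SL(V_1)$, and let $\C^*$ act by scalars on $V_1$ and
trivially on $V_0$. The homomorphism $S\times\C^*\to G$ is surjective with finite
kernel, and all the $\LL_t$ restrict to the same linearization of $S$. Define
$$
\mathfrak X:=Z\catqot_{\LL}S=\Proj\bigoplus_{k\ge0}H^0(Z,\LL^{\otimes k})^S.
$$
This is a projective scheme with a $\C^*$-action, and a sufficiently divisible
power of $\LL$ descends to an ample line bundle $\mathfrak L$ on it. Each $\LL_t$
induces a fractional linearization $\tau_t$ of the $\C^*$-action in $\mathfrak L$.
We choose the power so that $\sigma_0:=\tau_\eps$ and $\sigma_1:=\tau_{1-\eps}$ are
linearizations in $\mathfrak L$ itself. Taking invariants first under $S$ and then
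under $\C^*$ gives $\mathfrak X\catqot_{\tau_t}\C^*=\NN_t$. In particular,
$\mathfrak X\catqot_{\sigma_i}\C^*\cong\M_{A_i}$.

The flips, in the sense of \cite{Th}, can be read off from Lemma~\ref{HM}. Only
finitely many functions $t\mapsto\theta_t(W)$ occur, and they are affine with
rational coefficients. So $Z^{ss}_t$ changes only at finitely many rational values
of $t$. At such a value, it contains $Z^{ss}_{t^\pm}$ for nearby $t^-<t<t^+$, and
these inclusions induce the flip
$$
\NN_{t^-}\lra\NN_t\longleftarrow\NN_{t^+}.
$$
Finally, a point of $R$ whose sheaf is stable for both $A_0$ and $A_1$ is
$t$-stable for $t=\eps$ and $t=1-\eps$. As $\theta_t(W)$ is affine in $t$, it is
$t$-stable for all $t$ in between. The geometric quotient of the open set of these
points is therefore an open subscheme of every $\NN_t$, $t\in[\eps,1-\eps]$, and the
flips restrict to the identity on it.\qed

\section{The intermediate quotients}

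We prove the Complement in the following precise form. \emph{Assume that}
\begin{equation}\label{near}
|x.(A_1^{n-1}-A_0^{n-1})|\le\frac{\|x\|}{10rC}\qquad\text{\emph{for all} }x\in N^1_\R(X).
\end{equation}
\emph{If $m$ is chosen large enough in Section~\ref{quot}, then $Z^{ss}_t\subset R$
for all rational $t\in[\eps,1-\eps]$.} By the argument of Section~\ref{proof},
$\NN_t$ then corepresents the functor of flat families of good sheaves $\E$ of type
$p$ with $\theta_t(W)\ge0$ for all subspaces $W_i\subset H^0(\E(D_i))$.

We need one more textbook result, the Le Potier--Simpson estimate (\cite{HL},
Thm.~3.3.1). For a very ample divisor $B$, there is a constant $\kappa$ such that
all torsion free sheaves $\G$ with $0<\rk\G\le r$ and all $m$ satisfy
\begin{equation}\label{LPS}
\frac{h^0(\G(mB))}{\rk\G}\ \le\ \frac{B^n}{n!}\,
\Bigl(\max\Bigl\{0,\ m+\frac{\mu_{B,\max}(\G)}{B^n}+\kappa\Bigr\}\Bigr)^n.
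\end{equation}

Let $q\in Z^{ss}_t$, and write $d:=d_{A_0}$ and $M:=M_{A_0}(\E')$. It suffices to
bound $M$ independently of $m\gg0$, $l$, $t$, and $q$. Indeed, by (M) the sheaves
$\E'$ then lie in a fixed bounded family. So they are good for large $m$, and
Lemma~\ref{good} applies.

Assume $M>0$, and let $\G=\E'/\F$ be the last Harder--Narasimhan factor of $\E'$ for
the slope $\mu_{A_0}$. By \eqref{approx}, $e_i(W(\G))>-\eta$ for some $i$. Since
$\eta<1/(rN_i)$, this means $e_i(W(\G))\ge0$. So \eqref{ker} gives
$$
\frac{h^0(\G(mB_i))}{\rk\G}\ \ge\ \frac{p(mB_i)}{r}\ =\ \frac{B_i^n}{n!}\,m^n+O(m^{n-1}).
$$
By \eqref{LPS}, $\mu_{B_i,\max}(\G)$ is bounded from below. Hence there is a non-zero
saturated subsheaf $\G'=\F'/\F$ of $\G$ with $d_{A_i}(\G')\ge-c$, where $c$ depends
only on $X$, $p$, $B_0$, and $B_1$.

Put $y:=-d(\G')$. The sheaf $\E'$ has a torsion free quotient with $d=-M$, and $\G$
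is slope semistable and has the least slope among such quotients. Thus
$d(\G')/\rk\G'\le d(\G)/\rk\G\le-M/r$, and so $M\le ry$. Moreover,
$0\le d(\F)\le M$ and $|d(\F')|\le M+y$. Lemma~\ref{est}, applied to $\F$ and $\F'$,
yields
$$
\|\xi(\G')\|\ \le\ C(2+4M+y)\ \le\ C(2+5ry).
$$
By \eqref{near}, we conclude that
$$
y-c\ \le\ d_{A_i}(\G')-d(\G')\ \le\ \frac{2+5ry}{10r}\ \le\ 1+\frac y2 .
$$
Therefore $M\le ry\le2r(c+1)$, as required.\qed

\end{document}
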